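# Cylinder lengths determine a q-differential metric, and finitely many lengths determine any flat metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loving proved that the lengths of $q$-simple curves distinguish unit-area flat metrics induced by $q$-differentials from one another. We show that such a metric is determined, among all locally CAT(0) metrics, by the lengths of its own cylinder curves. We characterize the sets of cylinder curves that determine its Liouville current among all geodesic currents. We also show that every nonpositively curved Euclidean cone metric is determined among all locally CAT(0) metrics by finitely many lengths. Finally, we answer a question of Loving in the negative for every $q\ge3$.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $\Gamma=\pi_1(S)$.

A *CAT(0) metric* on $S$ means a locally CAT(0) length metric inducing the topology of $S$. A *flat metric* is a Euclidean cone metric with all cone angles greater than $2\pi$. The flat metrics whose holonomy consists of rotations by multiples of $2\pi/q$ form $\mathrm{Flat}_q$; they are the metrics induced by holomorphic $q$-differentials. We do not normalize area. We write $\psi\cong\varphi$ if the two metrics differ by an isometry isotopic to the identity.

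Let $\ell_\varphi(\gamma)$ be the minimal length in a free homotopy class $\gamma$. A set of curves is *spectrally rigid* over a class of metrics if two metrics in the class with equal lengths on that set are always $\cong$.

A *cylinder curve* of $\varphi$ is the class of a closed geodesic that misses the cone points, traversed once. These classes form the set $\mathrm{cyl}(\varphi)$. Put
$$\mathrm{Cyl}_q=\bigcup_{\varphi\in \mathrm{Flat}_q}\mathrm{cyl}(\varphi).$$

For $\varphi\in\mathrm{Flat}_q$, let $S'\to S$ be the branched cover corresponding to the loops with holonomy $\pm1$. Following Loving [L], a curve is *$q$-simple* if, for some $\varphi\in \mathrm{Flat}_q$, its geodesic representative is the projection of the geodesic representative of a simple closed curve on $S'$. These curves form the set $\mathcal S_q$. A cylinder curve lifts to a simple closed geodesic on $S'$, so $\mathrm{Cyl}_q\subset\mathcal S_q$.

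### Previous results

- Duchin, Leininger and Rafi [DLR] proved that simple closed curves are spectrally rigid over the unit-area metrics in $\mathrm{Flat}_2$. They also proved that a set of simple closed curves is rigid there only if it is dense in $\mathcal{PMF}$.
- Loving [L] proved that $\mathcal S_q$ is spectrally rigid over the unit-area metrics in $\mathrm{Flat}_q$. She asked whether every rigid subset of $\mathcal S_q$ must be dense in $\mathcal S_q$, in the space of projective currents [L, Question 1]. I know of no later improvement of her theorem.
- The set of *all* closed curves is rigid over flat metrics (Bankovic–Leininger [BL]) and over nonpositively curved Riemannian cone metrics (Constantine [C]).
- Fu [F] proved that finitely many lengths determine a quadratic differential metric *locally within its stratum*.

### New results

For $\varphi\in\mathrm{Flat}_q$, let $2k$ be the order of the group generated by the holonomy and the rotation by $\pi$. Then $k$ divides $q'$, where $q'=q$ for odd $q$ and $q'=q/2$ for even $q$. After fixing a reference direction, every straight segment, and hence every cylinder curve, has a *direction* in the circle
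$$\mathbb T=\mathbb R/\tfrac{\pi}{k}\mathbb Z.$$
Let $L_\varphi$ be the Liouville current of $\varphi$, which satisfies $i(L_\varphi,\gamma)=\ell_\varphi(\gamma)$ for all $\gamma$.

**Theorem A.** *Let $\varphi\in\mathrm{Flat}_q$ and $\Sigma\subset\mathrm{cyl}(\varphi)$. The following are equivalent.*

1. *The directions of the curves in $\Sigma$ are dense in $\mathbb T$.*
2. *$L_\varphi$ is the only geodesic current $\mu$ with $i(\mu,\gamma)=\ell_\varphi(\gamma)$ for all $\gamma\in\Sigma$.*

*Both conditions hold for $\Sigma=\mathrm{cyl}(\varphi)$.*

**Theorem B.** *For every flat metric $\varphi$, with arbitrary holonomy, there is a finite set $\mathcal F_\varphi$ of closed curves such that every CAT(0) metric $\psi$ with $\ell_\psi=\ell_\varphi$ on $\mathcal F_\varphi$ satisfies $\psi\cong\varphi$. If $\varphi\in\mathrm{Flat}_q$, one can take $|\mathcal F_\varphi|<500\,q^2(g-1)$.*

The set $\mathcal F_\varphi$ depends on $\varphi$, and we do not claim that it consists of $q$-simple curves. Together, the two theorems give the following strengthening of Loving's theorem.

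**Main Theorem.** *Let $\varphi\in\mathrm{Flat}_q$, and let $\psi$ be any CAT(0) metric on $S$. Suppose $\ell_\psi=\ell_\varphi$ on $\mathrm{cyl}(\varphi)$, or just on a subset of $\mathrm{cyl}(\varphi)$ with dense directions. Then $\psi\cong\varphi$. In particular, $\mathrm{Cyl}_q$ is spectrally rigid over $\mathrm{Flat}_q$.*

The second metric need not be flat, and nothing is assumed about its area. Only cylinder curves of the first metric are tested. The statement therefore also strengthens the rigidity theorem of [DLR] for closed surfaces when $q=2$.

For $q\geq 3$, passing from $\mathcal S_q$ to $\mathrm{Cyl}_q$ cannot be achieved by a density argument.

**Theorem C.** *For all $q\ge3$ and $g\ge2$, some $q$-simple curves lie outside the closure of $\mathrm{Cyl}_q$ in the space of projective currents. Hence Question 1 of [L] has a negative answer for every $q\geq3$.*

## 2. Background

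### CAT(0) geometry

We use the following standard facts; see [BH]. Let $Y$ be the universal cover of a CAT(0) metric on $S$. The identity map from $Y$ to the cover of a hyperbolic metric is an equivariant quasi-isometry. So $Y$ compactifies to a closed disc whose boundary circle $\partial$ does not depend on the metric.

A *line* is a bi-infinite geodesic. Local geodesics are geodesics, and there is a unique ray $[z,\xi)$ from each $z\in Y$ to each $\xi\in\partial$. The lines joining two distinct points of $\partial$ fill a flat strip of finite width, possibly zero.

Each $\gamma\ne1$ has an axis from $\gamma^-$ to $\gamma^+$, along which it translates by $\ell(\gamma)$. The pairs $(\gamma^-,\gamma^+)$ are dense in $\partial\times\partial$.

A line cuts $Y$ into two closed half-planes, which are convex by uniqueness of geodesics. Two paths in a closed disc whose endpoints are linked on the boundary must meet.

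### Currents

A geodesic current is a $\Gamma$-invariant Radon measure on the unordered pairs of distinct points of $\partial$. The intersection number $i(\mu,\nu)$ is the $\mu\times\nu$ measure of the set of linked pairs modulo $\Gamma$. It is continuous, and currents of bounded hyperbolic length form a precompact set [B].

We use three further results.

- **Dual currents.** For every length metric $\psi$ on $S$ there is a current $L_\psi$ with $i(L_\psi,\gamma)=\ell_\psi(\gamma)$ for all $\gamma$ (Martínez-Granado–Thurston [MT, Theorem A and Corollary B]). For flat metrics this was already proved in [BL].
- **Unique ergodicity.** On a closed translation surface, the linear flow is uniquely ergodic in almost every direction (Kerckhoff–Masur–Smillie [KMS]).
- **Cylinders.** On a closed translation surface, the directions of closed nonsingular geodesics are dense (Masur [M]).

**Proof of the Main Theorem from Theorems A and B.** Theorem A gives $L_\psi=L_\varphi$. Hence $\ell_\psi=\ell_\varphi$ on all curves, and Theorem B gives $\psi\cong\varphi$. ∎

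From now on, $X$ is the universal cover of $(S,\varphi)$, and $Z\subset S$ is the set of cone points.

## 3. Proof of Theorem A

The idea is that cylinder lengths determine the distribution of $\varphi$-directions along a current. Geodesics through cone points would give this distribution atoms. Once they are excluded, unique ergodicity identifies the current.

Rescale so that $\varphi$ has area one.

### 3.1 Directional currents

Let $T_\theta$ be the set of unit vectors on $S\setminus Z$ with direction $\theta\in\mathbb T$. It is a $2k$-sheeted cover of $S\setminus Z$. It consists of one copy of the punctured holonomy-trivializing cover, or of two copies exchanged by the flip $v\mapsto-v$. That cover is a translation surface, and the geodesic flow on $T_\theta$ is a linear flow on it. Let $\lambda_\theta$ be normalized area on $T_\theta$.

There are only countably many saddle connections. So by [KMS] there is a Borel set of full measure in $\mathbb T$, whose elements we call *good*, such that for good $\theta$:

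- no saddle connection has direction $\theta$;
- $\lambda_\theta$ is the only probability measure on $T_\theta$ invariant under the flow and the flip.

By [M], the directions of the curves in $\mathrm{cyl}(\varphi)$ are dense in $\mathbb T$.

The nonsingular lines of $X$ with direction $\theta$ locally form $k$ parallel families. Give each family $1/k$ times the Euclidean transverse measure, and push forward by the endpoint map. This defines a current $\nu_\theta$. Up to normalization and orientation, these are the directional foliations of [DLR] and the multi-foliation currents of Pozzetti–Shi [PS].

### 3.2 The direction measure of a current

Let $\mu$ be any current. Represent each pair of distinct points of $\partial$ by the central line of the strip of lines joining them in $X$. This choice is Borel and equivariant.

Take the product of $\mu$ with arclength, giving each orientation weight $1/2$, and pass to the quotient by $\Gamma$. We obtain a finite measure $M_\mu$ on the space of unit-speed geodesics $c:\mathbb R\to(S,\varphi)$, invariant under the flow and the flip. One recovers $\mu$ from $M_\mu$ by lifting, dividing out arclength and taking endpoints.

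A geodesic meets $Z$ at a discrete set of times, so $c(0)\notin Z$ for $M_\mu$-almost every $c$. Let $m_\mu$ be the push-forward of $M_\mu$ to $\mathbb T$ under the direction of $c'(0)$. For a cylinder curve $\gamma$ with direction $\theta(\gamma)$, we have
$$m_\gamma=\ell_\varphi(\gamma)\,\delta_{\theta(\gamma)}.$$

Define an even continuous function on $\mathbb T$ by
$$K(t)=\frac1k\sum_{j=0}^{k-1}\Big|\sin\Big(t+\frac{j\pi}{k}\Big)\Big|.$$
As distributions, $K+K''=\frac2k\delta_0$. So for every finite measure $m$ on $\mathbb T$,
$$m=\tfrac k2\big(K*m+(K*m)''\big). \tag{1}$$
This is the classical inversion formula for the planar cosine transform.

**Lemma 1.** *For every current $\mu$ and every $\theta\in\mathbb T$, we have $i(\mu,\nu_\theta)=(K*m_\mu)(\theta)$.*

*Proof.* Let $G$ be any line of $X$, and let $l$ be a nonsingular line. If they meet, they meet at a regular point, so they either coincide or cross transversely, exactly once. In the latter case, the four rays from the crossing point have distinct endpoints, which alternate. Thus $G$ and $l$ are linked if and only if they cross transversely.

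Fix a Borel fundamental domain $D\subset X$. The pairs $(G,l)$ that cross in $D$ form a fundamental domain for the linked pairs. Consider a subset of length $t$ of a straight piece of $G$ with direction $\alpha$. The lines of direction $\theta$ crossing it have measure $tK(\theta-\alpha)$. Integrating along $G\cap D$, and then over $G$ with respect to $\mu$, gives the formula. ∎

**Lemma 2.** *If $m_\mu$ is carried by good directions, then $\mu=\int_{\mathbb T}\nu_\theta\,dm_\mu(\theta)$.*

*Proof.* By Poincaré recurrence, $M_\mu$-almost every geodesic that meets $Z$ does so at arbitrarily large positive and negative times. Such a geodesic is a concatenation of saddle connections, so its direction at time $0$ is not good. Hence $M_\mu$ is carried by nonsingular geodesics.

A nonsingular geodesic is determined by its initial vector and has constant direction. So we may regard $M_\mu$ as an invariant measure on $\bigcup_\theta T_\theta$ and disintegrate it over $m_\mu$. Almost every conditional measure is invariant under the flow and the flip, and therefore equals $\lambda_\theta$. Thus $M_\mu=\int\lambda_\theta\,dm_\mu(\theta)$. Dividing out arclength and taking endpoints gives the claim. ∎

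**Lemma 3.** *Suppose $\gamma_n\in\mathrm{cyl}(\varphi)$ and $\theta(\gamma_n)\to\theta$, where $\theta$ is good. Then $\gamma_n/\ell_\varphi(\gamma_n)\to\nu_\theta$.*

*Proof.* The sequence is precompact, since $\ell_\varphi$ is comparable to hyperbolic length. Let $\sigma$ be a subsequential limit. By Lemma 1 and continuity of $i$, for every $t\in\mathbb T$,
$$(K*m_\sigma)(t)=i(\sigma,\nu_t)=\lim_n K(t-\theta(\gamma_n))=K(t-\theta).$$
By (1), $m_\sigma=\delta_\theta$. By Lemma 2, $\sigma=\nu_\theta$. ∎

### 3.3 Conclusion

**Condition 1 implies condition 2.** Suppose $i(\mu,\gamma)=\ell_\varphi(\gamma)$ on $\Sigma$. For good $\theta$, choose $\gamma_n\in\Sigma$ with $\theta(\gamma_n)\to\theta$. Lemmas 1 and 3 give
$$(K*m_\mu)(\theta)=\lim_n\frac{i(\mu,\gamma_n)}{\ell_\varphi(\gamma_n)}=1.$$
Since $K*m_\mu$ is continuous, it is identically $1$. By (1), $m_\mu=\frac k2\,d\theta$. This measure is carried by good directions, so Lemma 2 gives
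$$\mu=\frac k2\int_{\mathbb T}\nu_\theta\,d\theta.$$
The same argument applies to $L_\varphi$. Hence $\mu=L_\varphi$.

**Condition 2 implies condition 1.** Suppose the directions of $\Sigma$ miss an open interval. Choose a smooth function $h\not\equiv0$ supported in that interval, with $1+h+h''>0$. Define the current
$$\mu_h=\frac k2\int_{\mathbb T}(1+h+h'')(\theta)\,\nu_\theta\,d\theta.$$
(It is the Liouville current of a Finsler metric of the kind studied in [PS].) Apply Lemma 1 to a cylinder curve $\gamma$, and use $K+K''=\frac2k\delta_0$. This gives
$$i(\mu_h,\gamma)=\big(1+h(\theta(\gamma))\big)\,\ell_\varphi(\gamma).$$
So $i(\mu_h,\cdot)$ agrees with $\ell_\varphi$ on $\Sigma$. It does not agree on all of $\mathrm{cyl}(\varphi)$, because cylinder directions are dense. Hence $\mu_h\neq L_\varphi$. ∎

## 4. Proof of Theorem B

Let $Y$ be the universal cover of a CAT(0) metric $\psi$. We will name finitely many *test elements* of $\Gamma$, chosen using $\varphi$ alone. They form $\mathcal F_\varphi$, and we assume that $\ell_\psi=\ell_\varphi$ on them.

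The proof has three steps. We locate a point of $Y$ for each cone point of $X$, recover distances between these points, and fill in triangles. The first step is a finite substitute for the chains of [BL].

### 4.1 Aligned pairs

Call $a,b\in\Gamma\setminus\{1\}$ *aligned* for a metric if $\ell(ab)=\ell(a)+\ell(b)$. The next two lemmas hold for every CAT(0) metric.

**Lemma 4.** *Suppose axes $A,B$ of $a,b$ pass through a point $z$. Let $A^\pm,B^\pm$ be their rays from $z$ to $a^\pm,b^\pm$. Then $a,b$ are aligned if and only if both $A^-\cup B^+$ and $B^-\cup A^+$ are lines.*

*Proof.* Extend the path $[z,az]\cup[az,abz]$ periodically under $ab$. One period has length $\ell(a)+\ell(b)$. Its two corners are translates of the corners of $A^-\cup B^+$ and $B^-\cup A^+$ at $z$.

If both corners are locally geodesic, the path is an axis of $ab$, so $a,b$ are aligned. Conversely, if $a,b$ are aligned, the inequalities $d(z,(ab)^nz)\ge n\,\ell(ab)$ force the path to be geodesic. ∎

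**Lemma 5.** *Suppose $\{a^\pm\}$ and $\{b^\pm\}$ are linked.*

*(i) If neither $a,b$ nor $a,b^{-1}$ are aligned, then any axes of $a$ and $b$ meet in exactly one point.*

*(ii) Suppose $a,b$ are aligned. Let $I$ and $J$ be the components of $\partial\setminus\{a^\pm,b^\pm\}$ bounded by $a^-,b^-$ and by $a^+,b^+$, respectively. Then some point lies on every line from $I$ to $J$.*

*Proof.* The axes meet in a nonempty convex set. If it contains a nondegenerate segment, apply Lemma 4 at an interior point of the segment. This shows that $a$ is aligned with $b$ or with $b^{-1}$, which proves (i).

For (ii), take $z\in A\cap B$. The set $A^-\cup B^-$ separates $I$ from $J$, and so does $A^+\cup B^+$. A line from $I$ to $J$ therefore contains a point $y$ of the first set and a point $y'$ of the second. By Lemma 4, each of $A^-,B^-$ forms a line with each of $A^+,B^+$. Hence $z\in[y,y']$. ∎

### 4.2 Locating the cone points

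Let $p\in X$ be a cone point, with angle $c_p=2\pi+\varepsilon_p$. Its directions form a circle $C_p=\mathbb R/c_p\mathbb Z$. Two segments from $p$ form a geodesic exactly when their directions are at distance at least $\pi$ in $C_p$.

Let $\mathrm{dir}_p(x)$ be the initial direction of the geodesic from $p$ to $x$. This map is continuous on $(X\setminus\{p\})\cup\partial$, and it maps $\partial$ onto $C_p$. Boundary points with distinct directions have the same cyclic order as their directions.

Density of the pairs $(\gamma^-,\gamma^+)$, followed by passage to a high power, gives:

> $(*)$ For nonempty open sets $U,V\subset C_p$, there is $\gamma\ne 1$ with $\mathrm{dir}_p(\gamma p)\in U$ and $\mathrm{dir}_p(\gamma^{-1}p)\in V$.

If these two directions are at distance at least $\pi$, the translates of $[p,\gamma p]$ under powers of $\gamma$ form an axis. In that case $\mathrm{dir}_p(\gamma^\pm)=\mathrm{dir}_p(\gamma^{\pm1}p)$.

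Let $N_p$ be the least odd integer with $N_p\ge5c_p/\min(\varepsilon_p,\pi)$, and put
$$\delta_p=\frac{c_p}{8N_p}\le\frac{\min(\varepsilon_p,\pi)}{40}.$$
Call two directions at $p$ a *wide pair* if their distance is at least $\pi+14\delta_p$. Since $c_p/2\ge\pi+20\delta_p$, any two directions at distance at least $c_p/2-6\delta_p$ form a wide pair.

Fix one cone point $p$ in each $\Gamma$-orbit, and write $N=N_p$ and $\delta=\delta_p$. For $i\in\mathbb Z/N$, let $t_i=8i\delta\in C_p$. By $(*)$, choose elements with the following directions, each with error less than $\delta/2$.

| $\gamma$ | $\mathrm{dir}_p(\gamma p)$ | $\mathrm{dir}_p(\gamma^{-1}p)$ |
|---|---|---|
| $a_i$ | $t_i+6\delta$ | $t_i+\pi+10\delta$ |
| $b_i$ | $t_i-6\delta$ | $t_i-\pi-10\delta$ |
| $e_i$ | $t_i-7\delta$ | $t_i+\pi+9\delta$ |
| $f_i$ | $t_i+7\delta$ | $t_i-\pi-9\delta$ |
| $u_i$ | $t_i$ | $t_i$ |

At the other cone points of the orbit, use the conjugates of these elements. Write $N=2n+1$. For each $i$, take the following ten test elements:
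$$a_i,\quad b_i,\quad e_i,\quad f_i,\quad e_if_i,\quad a_ia_{i+1}^{\pm1},\quad b_ib_{i+1}^{\pm1},\quad u_iu_{i+n}.$$

**Proposition 6.** *There is a point $x_p\in Y$ with the following property. If $\xi,\eta\in\partial$ and $\mathrm{dir}_p(\xi),\mathrm{dir}_p(\eta)$ form a wide pair, then every line of $Y$ from $\xi$ to $\eta$ contains $x_p$.*

*Proof.* The elements $a_i,b_i,e_i,f_i$ have axes through $p$ in $X$. The table and Lemma 4 give the following facts for $\varphi$. Each listed distance has error less than $\delta$.

- The elements $e_i,f_i$ have linked endpoints and are aligned. Indeed, the directions of $e_i^-,f_i^+$ are at distance $\pi+2\delta$, as are those of $f_i^-,e_i^+$.
- The elements $a_i,a_{i+1}$ have linked endpoints, and $a_i$ is aligned with neither $a_{i+1}$ nor $a_{i+1}^{-1}$. Indeed, the direction of $a_i^-$ is at distance $\pi-4\delta$ from that of $a_{i+1}^+$, and at distance $8\delta$ from that of $a_{i+1}^-$.
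- Symmetrically, $b_i,b_{i+1}$ have linked endpoints, and $b_i$ is aligned with neither $b_{i+1}$ nor $b_{i+1}^{-1}$.

Linking does not depend on the metric, and the alignment statements involve only lengths of test elements. So the same facts hold for $\psi$.

Fix axes $A_i,B_i$ of $a_i,b_i$ in $Y$. By Lemma 5(i), each of $A_i\cap A_{i+1}$ and $B_i\cap B_{i+1}$ is a single point.

Apply Lemma 5(ii) to $e_i,f_i$. It gives arcs $I_i,J_i$ and a point $w_i\in Y$ lying on every line from $I_i$ to $J_i$. By the table:

- $J_i$ contains every boundary point whose direction is within $6.5\delta$ of $t_i$;
- $I_i$ contains every boundary point whose direction is at distance at least $\pi+9.5\delta$ from $t_i$.

In particular, $w_i\in A_i\cap B_i$.

We claim that $w_i=w_{i+1}$. Choose $\eta_0\in\partial$ with direction $t_i+4\delta$ and $\xi_0\in\partial$ with direction $t_i+4\delta+c_p/2$. Let $G$ be a line of $Y$ from $\xi_0$ to $\eta_0$. Since $\xi_0\in I_i\cap I_{i+1}$ and $\eta_0\in J_i\cap J_{i+1}$, the line $G$ contains both $w_i$ and $w_{i+1}$.

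The two arcs of $\partial$ from $\eta_0$ to $\xi_0$ contain, in order, the points
$$a_i^+,\ a_{i+1}^+,\ a_i^-,\ a_{i+1}^-\qquad\text{and}\qquad b_{i+1}^+,\ b_i^+,\ b_{i+1}^-,\ b_i^-.$$
By convexity, $A_i,A_{i+1}$ lie in one closed half-plane of $G$, and $B_i,B_{i+1}$ lie in the other.

Suppose $w_i$ strictly precedes $w_{i+1}$ on $G$. The compactified first half-plane is a closed disc, and its boundary contains the following points in cyclic order:
$$w_i,\ w_{i+1},\ a_i^+,\ a_{i+1}^+,\ a_i^-,\ a_{i+1}^-.$$
By linking, the ray $[w_i,a_i^+)$ meets both rays $[w_{i+1},a_{i+1}^\pm)$. The unique point of $A_i\cap A_{i+1}$ thus lies on both of these rays, so it is $w_{i+1}$. Likewise, $[w_{i+1},a_{i+1}^-)$ meets both rays $[w_i,a_i^\pm)$, so the same point is $w_i$. This is a contradiction.

If $w_{i+1}$ strictly precedes $w_i$, the second half-plane has boundary order
$$w_{i+1},\ w_i,\ b_{i+1}^+,\ b_i^+,\ b_{i+1}^-,\ b_i^-,$$
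and the same argument applies to $B_{i+1},B_i$. This proves the claim.

Let $x_p$ be the common value of the $w_i$. Given $\xi,\eta$ as in the statement, choose $t_i$ within $4\delta$ of $\mathrm{dir}_p(\eta)$. Then $\eta\in J_i$ and $\xi\in I_i$, so every line from $\xi$ to $\eta$ contains $x_p$. ∎

Set $x_{\gamma p}=\gamma x_p$. Proposition 6 then holds at every cone point of $X$.

### 4.3 Recovering distances

**Proposition 7.** *For any two distinct cone points $p,r\in X$, one additional test element forces $d_Y(x_p,x_r)=d_X(p,r)$.*

*Proof.* We first define a signed distance for any distinct cone points $p,r$. Choose $\xi\in\partial$ so that $\mathrm{dir}_p(\xi),\mathrm{dir}_p(r)$ form a wide pair. Independently, choose $\eta\in\partial$ so that $\mathrm{dir}_r(\eta),\mathrm{dir}_r(p)$ form a wide pair.

The path from $\xi$ through $p$ and $r$ to $\eta$ is a line of $X$. By Proposition 6, any line of $Y$ from $\xi$ to $\eta$ contains $x_p$ and $x_r$. Let $s(p,r)$ be the signed distance from $x_p$ to $x_r$ along it.

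We have $|s(p,r)|=d_Y(x_p,x_r)$. The condition $s(p,r)\geq0$ is equivalent to $x_r\in[x_p,\eta)$, and also to $x_p\in[x_r,\xi)$. So $s(p,r)$ depends on neither $\xi$ nor $\eta$. It is symmetric and $\Gamma$-invariant. Put
$$\Delta(p,r)=s(p,r)-d_X(p,r).$$

Suppose a test element $\gamma$ has an axis in $X$ passing in order through cone points $p_0,\dots,p_m=\gamma p_0$, with a wide pair of directions at each. We can compute every $s(p_j,p_{j+1})$ on a single axis of $\gamma$ in $Y$. These signed distances sum to $\ell_\psi(\gamma)=\ell_\varphi(\gamma)$, so
$$\sum_{j=0}^{m-1}\Delta(p_j,p_{j+1})=0. \tag{2}$$

Apply this to $\gamma=u_iu_{i+n}$ and the points $p,\ u_ip,\ u_iu_{i+n}p$. Since $t_i,t_{i+n}$ are at distance $c_p/2-4\delta_p$, both corners of the periodic path through these points are wide. The path is therefore an axis, and (2) gives
$$\Delta(p,u_ip)=-\Delta(p,u_{i+n}p).$$
Iterating this $N_p$ times returns to the index $i$. As $N_p$ is odd, $\Delta(p,u_ip)=0$ for all $i$.

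Now fix $p,r$. Let $u$ be one of the elements $u_i$ at $p$, with $t_i$ within $4\delta_p$ of the antipode of $\mathrm{dir}_p(r)$. Choose $v$ at $r$ in the same way, using $\mathrm{dir}_r(p)$. Take $vu$ as the additional test element.

Consider the $vu$-periodic path through
$$p,\quad r,\quad vr,\quad vp,\quad vup.$$
Up to translation, its four corners are the corners at $r$ between $p$ and $v^{\pm1}r$, and the corners at $p$ between $r$ and $u^{\pm1}p$. All four are wide. So (2) gives
$$2\Delta(p,r)+\Delta(r,vr)+\Delta(p,up)=0.$$
The last two terms vanish, so $\Delta(p,r)=0$. Hence $d_Y(x_p,x_r)=d_X(p,r)$. ∎

### 4.4 Building the isometry

Choose a triangulation of $(S,\varphi)$ by Euclidean triangles with vertex set $Z$, and lift it to $X$. For each triangle $T$ and each vertex $p$ of $T$, use $(*)$ to choose a cone point $r(T,p)$ whose direction at $p$ points into the interior of $T$. Make these choices equivariantly.

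Add the test elements of Proposition 7 for the endpoints of each edge, and for each pair $p,r(T,p)$. There are finitely many such pairs modulo $\Gamma$. This completes $\mathcal F_\varphi$.

Define $F$ on the 1-skeleton by sending $p$ to $x_p$ and each edge isometrically onto a geodesic segment. Each triangle $T$ is a comparison triangle for $F(\partial T)$. By the CAT(0) inequality, $F|_{\partial T}$ is 1-Lipschitz for the Euclidean metric of $T$. Subdividing geodesics shows that $F$ is 1-Lipschitz on the whole 1-skeleton for the metric $d_X$.

**Each triangle is flat in $Y$.** Let $p$ be a vertex of $T$, and let $r=r(T,p)$. The segment $[p,r]$ crosses the opposite edge $e$ transversely at an interior point $m$. Since $F$ is 1-Lipschitz and preserves $d_X(p,r)$, it also preserves $d_X(p,m)$.

So the two halves into which $[p,m]$ cuts $T$ are comparison triangles for the corresponding triangles in $Y$. The two angles at $F(m)$ sum to at least $\pi$, since $F(e)$ is geodesic. Each is at most its comparison angle, and the comparison angles sum to $\pi$. Hence both angles equal their comparison angles.

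The Flat Triangle Lemma [BH, II.2.9] says that if one angle of a triangle in a CAT(0) space equals its comparison angle, then its convex hull is isometric to the solid comparison triangle. Thus both halves are flat. The angle of $F(\partial T)$ at an endpoint of $F(e)$ then equals its comparison angle, so the whole triangle is flat by the same lemma.

Therefore $F$ extends to an equivariant 1-Lipschitz map $X\to Y$ that sends each triangle isometrically onto a convex set.

**Adjacent triangles do not fold.** Let $T'$ be the triangle across $e$ from $T$. Suppose $F(T)\cap F(T')$ contains a point outside $F(e)$. By convexity, it contains a nondegenerate Euclidean triangle with base $F(e)$. So near $m$, the map $F$ identifies points of $T$ with their mirror images in $T'$.

It then strictly shortens the distance between nearby points of $[p,r]$ on opposite sides of $m$. This is impossible, because $F$ is 1-Lipschitz and preserves $d_X(p,r)$. Hence $F$ is locally injective away from the vertices.

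**The map is an isometry.** The induced map $\bar F:S\to S$ is finite-to-one. It is homotopic to the identity, so it has degree one. By invariance of domain, it is a local homeomorphism on the connected set $S\setminus Z$, so its local degree there has constant sign. Thus every point outside $\bar F(Z)$ has exactly one preimage.

Now let $y\in\bar F(Z)$, and choose disjoint closed discs $D_1,\dots,D_j$ around its preimages. Take a small open disc $V$ around $y$ that meets $\bar F(Z)$ only at $y$ and has preimage in $\bigcup D_i$. The sets $\bar F(D_i)\cap(V\setminus\{y\})$ are nonempty, disjoint and relatively closed, and they cover $V\setminus\{y\}$. By connectedness, $j=1$.

So $\bar F$ and $F$ are homeomorphisms. The inverse of $F$ is isometric on each member of the locally finite convex cover $\{F(T)\}$, so it is also 1-Lipschitz. Hence $\bar F$ is an isometry. It is homotopic, and therefore isotopic, to the identity.

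### 4.5 The number of curves

The triangulation has $E=3|Z|+6g-6$ edges and $2E$ pairs $(T,p)$. Therefore
$$|\mathcal F_\varphi|\le10\sum_{p\in Z}N_p+3E.$$
If $\varphi\in\mathrm{Flat}_q$, then $\varepsilon_p=2\pi n_p/q$ for positive integers $n_p$, and $\sum n_p=2q(g-1)$ by Gauss–Bonnet. Both $c_p/\varepsilon_p=1+q/n_p$ and $c_p/\pi=2+2n_p/q$ are at most $4qn_p$. So $N_p\le20qn_p+2\le22qn_p$, and
$$|\mathcal F_\varphi|\le440q^2(g-1)+18(q+1)(g-1)<500q^2(g-1).\qquad∎$$

## 5. Proof of Theorem C

Let $W_q$ be the cone of currents whose support contains no $q'+1$ pairwise linked pairs. This cone is closed. Indeed, linking is an open condition, and an open set with positive mass for one current has positive mass for all nearby currents.

It therefore suffices to show that $\mathrm{Cyl}_q\subset W_q$ and $\mathcal S_q\not\subset W_q$. The first statement is an unoriented relative of the crossing bound for multi-foliations in [PS].

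**Lemma 8.** $\mathrm{Cyl}_q\subset W_q$.

*Proof.* Let $l_1,\dots,l_n$ be pairwise linked lifts of a nonsingular closed geodesic of some $\varphi\in\mathrm{Flat}_q$. Number and orient them so that $l_1^+,\dots,l_n^+,l_1^-,\dots,l_n^-$ are in counterclockwise order. For $i<j$, let $\alpha_{ij}\in(0,\pi)$ be the angle from $l_i$ to $l_j$ at their crossing. It is a multiple of $\pi/k$, since all the lines have the same direction in $\mathbb T$.

Let $h<i<j$. If $l_h,l_i,l_j$ are concurrent, then $\alpha_{hi}+\alpha_{ij}=\alpha_{hj}$. Otherwise they bound a triangle with angles $\alpha_{hi}$, $\alpha_{ij}$ and $\pi-\alpha_{hj}$, whose sum is at most $\pi$. In both cases $\alpha_{hi}+\alpha_{ij}\le\alpha_{hj}$.

Hence $(n-1)\pi/k\le\alpha_{1n}<\pi$, which gives $n\le k\le q'$. ∎

**Lemma 9.** *For $q\ge3$, $g\ge2$ and every $n\geq1$, some $q$-simple curve has $n$ pairwise linked lifts.*

*Proof.* **The metric.** Build a flat annulus with four edges on each boundary circle, as follows.

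- For odd $q$, take four congruent isosceles trapezoids with angles $\frac\pi2+\frac\pi{4q}$ at the short base. Glue them cyclically along their legs.
- For even $q$, take one isosceles trapezoid with angles $\frac\pi2+\frac\pi q$ at the short base. Glue its two legs together, and divide each base into four equal edges.

On each boundary circle, identify opposite edges in the pattern that makes a square into a torus. The result has genus two, with two cone points of angles $4\pi\pm2\pi/q$.

Cut along one leg and develop the annulus in the plane. The legs are then paired by a rotation through $2\pi/q$. The boundary edges are paired by rotations through $\pi\pm\pi/q$ for odd $q$, and through $\pi$ for even $q$. All these angles are multiples of $2\pi/q$, so the metric lies in $\mathrm{Flat}_q$.

For $g>2$, attach $g-2$ flat tori by cross-gluing along short slits in the interior of a trapezoid. This adds cone points of angle $4\pi$ and does not change the holonomy group.

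The short boundary circle becomes a rose $R$ with loops $a,b$ and a vertex $p$ of angle $4\pi+2\pi/q$. Number its half-edges $0,1,2,3$ cyclically, so that $a$ leaves along $0$ and returns along $2$, while $b$ leaves along $1$ and returns along $3$.

For odd $q$, all four corners equal $\pi+\frac\pi{2q}$. For even $q$, three corners equal $\pi$, and we choose the numbering so that the corner between $3$ and $0$ equals $\pi+\frac{2\pi}q$. Since every corner is at least $\pi$, edge paths in $R$ without backtracking are geodesic.

**The cover.** The cover $S'\to S$ has degree $q'$ and is totally branched over $p$. So the preimage $R'$ of $R$ is a rose with $4q'$ half-edges. Number them cyclically by $\mathbb Z/4q'$, compatibly with the numbering mod 4 in $R$. Edge paths in $R'$ without backtracking are again geodesic.

The holonomy of $S'$ lies in $\{\pm1\}$, so the two half-edges of a petal of $R'$ make an angle in $\pi\mathbb Z$. Their labels also differ by $2$ mod $4$. These conditions determine the petals. They are $\{4j,4j+2\}$ and $\{4j+1,4j+3\}$ for even $q$, and $\{j,j+2q\}$ for odd $q$.

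Write $x\to y$ for the petal that leaves along $x$ and returns along $y$. Define loops $\alpha,\beta$ in $R'$ as follows.

| | $\alpha$ | $\beta$ | turns of $\beta$ at the vertex |
|---|---|---|---|
| $q$ even | $0\to2$ | $(1\to3)(4\to6)(7\to5)$ | $\{3,4\},\ \{6,7\},\ \{5,1\}$ |
| $q$ odd | $0\to2q$ | $(1\to2q+1)(2q+2\to2)(3\to2q+3)$ | $\{2q+1,2q+2\},\ \{2,3\},\ \{2q+3,1\}$ |

In each case the four petals are distinct. Draw the turns as chords in a small disc around the vertex. The three chords of $\beta$ are disjoint, and the chord of $\alpha$ crosses only the last of them. So $\alpha$ and $\beta$ are homotopic to simple closed curves that cross once, at the last turn of $\beta$.

Consequently, $\beta\alpha^n$ is the image of $\beta$ under a power of the Dehn twist about $\alpha$, and its class is simple. The edge loop $\beta\alpha^n$ is geodesic, and it projects to the geodesic edge loop
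$$\gamma_n=bab^{-1}a^n.$$
Thus $\gamma_n\in\mathcal S_q$.

**The crossings.** Each component of the preimage of $R$ in $X$ is a tree in which reduced paths are geodesic. In such a tree, a lift $G$ of $\gamma_n$ follows an axis $A$ of $a$ through consecutive vertices $v_0,\dots,v_n$, where $v_j=a^jv_0$. At both $v_0$ and $v_n$, it leaves $A$ along the half-edge labelled $1$. So its two tails lie on the same side of $A$.

For $0\le j<n$, the lift $a^jG$ leaves $A$ on that side at $v_j$ and at $v_{n+j}$. These $2n$ tails are disjoint and have distinct endpoints, which occur along $\partial$ in the order of $v_0,\dots,v_{2n-1}$. Hence $G,aG,\dots,a^{n-1}G$ are pairwise linked. ∎

For $n>q'$, the $q$-simple curve $\gamma_n$ lies outside the closed cone $W_q$. By Lemma 8, its projective class is not in the closure of $\mathrm{Cyl}_q$. On the other hand, $\mathrm{Cyl}_q\subset\mathcal S_q$ is spectrally rigid over $\mathrm{Flat}_q$ by the Main Theorem. This proves Theorem C. ∎
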